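\documentclass[a4paper,11pt]{amsart}

\usepackage[all, cmtip]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\title{A short proof of the algebraic Spivak theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\dQPr}{\mathbf{dQPr}_k}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sZ}{\mathcal{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

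\begin{document}

\begin{abstract}
Lowrey and Sch\"urg showed that in characteristic zero the bordism theory
of quasi-smooth derived schemes is the algebraic bordism of Levine and
Morel. We give a shorter proof, with integral coefficients and for all
quasi-projective derived schemes. Injectivity holds because, up to affine
bundles, a quasi-smooth derived scheme is cut out of a smooth scheme by
functions. Surjectivity follows from one principalization and the Rees
algebra of the Postnikov filtration.
\end{abstract}

\maketitle

\section{Introduction}

Spivak \cite{spivak} and Joyce \cite{joyce} found that cobordism groups do
not change when manifolds are replaced by derived manifolds. The reason is
that a compact derived manifold is the zero locus of a section of a vector
bundle, and the section can be perturbed until it is transverse. In
algebraic geometry the role of derived manifolds is played by quasi-smooth
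derived schemes. These come with equations only locally, and there are
usually too few sections to perturb them.

Lowrey and Sch\"urg \cite{ls} nevertheless obtained the algebraic
statement. They defined groups $d\Omega_*(X)$ generated by quasi-smooth
derived schemes proper over $X$, and identified them in characteristic zero
with the groups $\Omega_*(X)$ of Levine and Morel \cite{lm}. Their proof
first equips $\Omega_*$ with functorial pull-backs along quasi-smooth
morphisms, using a derived deformation to the normal cone and a double
deformation space. It then compares the pull-backs of the two theories by a
Riemann--Roch theorem. Annala \cite{annala-pre} filled gaps in the first
step through a detailed study of truncations of derived blow-ups. In
\cite{annala-spivak} he also proved generation by smooth cycles over any
perfect field, after inverting the characteristic exponent. That argument
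uses the derived blow-ups of \cite{kr} and desingularizes a deformation to
the normal cone. The constructions of virtual classes in $\Omega_*$ by Shen
\cite{shen} and by Kiem and Park \cite{kp} also go through normal cones.

This paper gives a more direct proof of the full theorem of Lowrey and
Sch\"urg.

\medskip
\noindent{\bf Theorem \ref{thm:main}}\quad
{\sl Let $k$ be a field of characteristic zero. The natural map
\[
  \vartheta\colon \Omega_*(X)\longrightarrow d\Omega_*(X)
\]
is bijective for every quasi-projective derived $k$-scheme $X$.}
\medskip

Each half of the proof rests on one observation. For injectivity, we note
that global equations do exist after passing to an iterated affine bundle,
which does not change $\Omega_*$. The virtual class of a quasi-smooth
derived scheme can therefore be read off from equations, and two systems of
equations are compared by linear algebra. This gives a left inverse of
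$\vartheta$.

For surjectivity, we embed a quasi-smooth $Y$ in a smooth scheme and
principalize the ideal of its truncation. This reduces us to the case where
the truncation $D$ of $Y$ is smooth or a normal crossing divisor. In that
case the Postnikov filtration of $\sO_Y$ is itself a bordism, from $Y$ to
the Euler class of a vector bundle on $D$.

The table shows what has been replaced.
\begin{center}
\small
\begin{tabular}{p{2.6cm}|p{5.4cm}|p{4.7cm}}
 & in \cite{ls}, completed by \cite{annala-pre} & here\\
\hline
virtual classes & derived deformation space & global equations\\
pulling back relations & functoriality of virtual pull-backs &
  the same equations\\
smoothing a cycle & derived deformation space, moving lemma,
  Riemann--Roch & one principalization, Postnikov filtration\\
Euler classes & projective bundle theorem, higher Chern classes &
  localization sequence
\end{tabular}
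\end{center}
Like the earlier proofs, ours takes the theory of $\Omega_*$ for ordinary
schemes from \cite{lm}. This includes the refined Gysin maps, whose
construction there does involve the moving lemma and the classical
deformation to the normal cone. We need these maps only for injectivity. No
result about derived bordism or virtual classes is assumed.

Several ideas are borrowed. Inverting $\vartheta$ by virtual classes, and
reducing surjectivity to normal crossing divisors, is the plan of
\cite{ls}. Our global equations combine Jouanolou's device
\cite{jouanolou}, Elkik's way of trivializing a conormal bundle
\cite{elkik}, and the local description of quasi-smooth embeddings in
\cite{kr}. That the virtual class of a zero locus is a localized top Chern
class \cite[\S14.1]{fulton} is the basic example of \cite{bf}, and
comparing two zero loci through a common enlargement is customary for
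Kuranishi charts. Proposition \ref{prop:excess} is an excess intersection
formula, with relatives in \cite[\S6.3]{fulton}, \cite[\S5]{bf} and
\cite{khan}. The Rees algebra that we use to prove it is a standard
construction in homotopy theory.

Section \ref{sect:Om} lists the properties of $\Omega_*$ that we use.
Section \ref{sect:dOm} recalls $d\Omega_*$ and constructs $\vartheta$. We
prove injectivity in Section \ref{sect:vir} and surjectivity in Section
\ref{sect:spivak}; these two arguments are independent. In Section
\ref{sect:cob} we deduce that $\vartheta$ respects pull-backs and products.

\subsection*{Notation}
The field $k$ has characteristic zero, so we may model affine derived
schemes by non-negatively graded commutative dg algebras (cdgas), with
homological grading. All derived schemes lie in $\dQPr$, that is, they admit
a closed embedding into an open subscheme of a projective space. A
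\emph{scheme} is a classical object of $\dQPr$. Fibre products are derived,
and $\iota_X\colon t_0X\to X$ is the truncation. Ranks and dimensions are
locally constant functions.

A morphism is \emph{quasi-smooth} if it is locally of finite presentation
and its cotangent complex has Tor-amplitude $\leq 1$. This property is
stable under composition and base change. Any $S$-morphism from a
quasi-smooth to a smooth derived $S$-scheme has it. For schemes it means
local complete intersection (lci).

The derived zero locus of a section $s$ of a vector bundle is written
$Z(s)$. A map to $\IA^r$ is regarded as a section of the trivial bundle. An
\emph{affine tower} is a finite composite of torsors under vector bundles.
The Lazard ring is $\IL$, and $F$ is its formal group law.

\section{Background on algebraic bordism}
\label{sect:Om}

The results in this section concern schemes and are quoted from \cite{lm}.

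An oriented Borel--Moore $\IL$-functor with product is an additive functor
to graded $\IL$-modules with proper push-forwards, smooth pull-backs,
operators $c_1(L)$ and external products. These are required to be
functorial and to commute with one another as in \cite[\S2.1]{lm}. The
functor is of \emph{geometric type} if the following hold for line bundles
on any smooth connected $X$.
\begin{enumerate}
\item[(Dim)] $c_1(L_1)\cdots c_1(L_r)1_X=0$ for $r>\dim X$.
\item[(Sect)] $c_1(L)1_X=i_*1_Z$ if $i\colon Z\to X$ is the zero scheme of
  a section of $L$ transverse to zero.
\item[(FGL)] $c_1(L\otimes M)1_X=F(c_1(L),c_1(M))1_X$.
\end{enumerate}
We use three structural properties of $\Omega_*$.
\begin{enumerate}
\item[($\Omega$1)] It is the universal functor of geometric type, and
  $\Omega_*(X)$ is generated by the classes $[V\to X]$ of proper maps from
  smooth schemes \cite[Theorem 2.4.13, Lemma 2.5.11]{lm}.
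\item[($\Omega$2)] For $Z\subset X$ closed,
  $\Omega_*(Z)\to\Omega_*(X)\to\Omega_*(X\setminus Z)\to0$ is exact
  \cite[Theorem 3.2.7]{lm}.
\item[($\Omega$3)] Pull-back along an affine tower is bijective
  \cite[Theorem 3.6.3]{lm}.
\end{enumerate}

Smooth pull-backs extend to functorial pull-backs along lci morphisms, and
these have refined versions; see \cite[\S\S6.5--6.6]{lm} and also
\cite{levine}. Let $s$ be a section of a vector bundle $E$ of rank $r$ on a
scheme $X$. Refined pull-back along the zero section, for the base change
$s\colon X\to E$, is an $\IL$-linear map
\[
  s^!\colon\Omega_*(X)\longrightarrow\Omega_{*-r}(t_0Z(s))
\]
that depends only on the isomorphism class of $(E,s)$. The properties of
refined pull-backs specialize to the following rules, in which a section and
its pull-backs are denoted by the same letter.
\begin{enumerate}
\item[(G1)] $s^!$ commutes with proper push-forward and smooth pull-back.
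\item[(G2)] $(s,h)^!=h^!s^!$ for a section $(s,h)$ of a direct sum.
\item[(G3)] If $t_0Z(s)\to X$ is a regular embedding of codimension $r$,
  then $s^!$ is the lci pull-back along it.
\item[(G4)] For the zero section of a line bundle $L$, we have
  $0^!=c_1(L)$.
\end{enumerate}

Finally, let $D=\sum_{j=1}^m n_jD_j$ be a strict normal crossing divisor on
a smooth scheme, viewed as a possibly non-reduced subscheme. For
$\emptyset\ne J\subset\{1,\dots,m\}$ let
$i_J\colon D_J=\bigcap_{j\in J}D_j\to D$ be the inclusion. There are unique
power series $F_J$ in the variables $u_j$, $j\in J$, such that
\[
  [n_1]_Fu_1+_F\dots+_F[n_m]_Fu_m=\sum_JF_J\prod_{j\in J}u_j .
\]
The lci pull-back $1_D\in\Omega_*(D)$ of $1\in\Omega_*(k)$ satisfies
\cite[Proposition 7.2.2]{lm}
\begin{equation}
  \tag{SNC}
  1_D=\sum_J i_{J*}\Bigl(F_J\bigl((c_1(\sO(D_j)))_{j\in J}\bigr)\,
  1_{D_J}\Bigr).
\end{equation}

A map from a scheme to a derived scheme $X$ factors uniquely through
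$t_0X$. The extension of $\Omega_*$ to $\dQPr$ is accordingly
$\Omega_*(X)=\Omega_*(t_0X)$. Proper push-forwards, smooth pull-backs and
the maps $s^!$ are formed on truncations.

\section{Derived algebraic bordism}
\label{sect:dOm}

We recall the theory of Lowrey and Sch\"urg and check that it receives a map
from $\Omega_*$.

Let $\sZ_*(X)$ be the free $\IL$-module on the equivalence classes of proper
maps $Y\to X$ with $Y$ connected and quasi-smooth over $k$. It is graded by
virtual dimension, a disjoint union stands for the sum of its components,
and $1_Y=[\id_Y]$. Composition defines proper push-forwards, base change
defines quasi-smooth pull-backs, and the product over $k$ defines external
products. Push-forward and pull-back commute in Cartesian squares.

For a vector bundle $E$ on $X$ with zero section $0_E$, the \emph{Euler
operator} is $e(E)=i_*i^*$, where $i\colon Z(0_E)\to X$. For a line bundle
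we put $c_1(L)=e(L)$. By associativity of fibre products, these operators
commute with each other and with the three operations above, and
$e(E\oplus E')=e(E)e(E')$.

\begin{defn}
\label{defn:dOm}
\emph{Derived algebraic bordism} $d\Omega_*$ is the quotient of $\sZ_*$ by
the smallest system of $\IL$-submodules that is stable under proper
push-forward and quasi-smooth pull-back and imposes the following relations:
\begin{enumerate}[(i)]
\item $[Y_0\to X]=[Y_\infty\to X]$, where $Y_0$ and $Y_\infty$ are the
  fibres over $0$ and $\infty$ of a cycle $Y\to X\times\IP^1$;
\item (FGL) for globally generated line bundles on smooth schemes;
\item (SNC) for strict normal crossing divisors on smooth schemes.
\end{enumerate}
When a power series is applied to $1_V$ in (ii) or (iii), its monomials of
degree greater than $\dim V$ are omitted.
\end{defn}

\begin{rem}
This is the definition of \cite[\S3]{ls} with its conventions made
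explicit. Generators are taken connected so that the fibres in (i) are
cycles. Stability under quasi-smooth pull-back is what gives the quotient
its pull-backs. It implies stability under Euler operators and external
products, as both are composites of pull-backs and push-forwards. The
omitted monomials vanish in \cite{ls} by (Dim), which we prove again below.
\end{rem}

\begin{lem}
\label{lem:euler}
Let $E$ be a vector bundle on a scheme $X$. The following hold on
$d\Omega_*(X)$.
\begin{enumerate}[(a)]
\item $e(E)=i_*i^*$ for the zero locus $i\colon Z(s)\to X$ of any section
  $s$ of $E$.
\item $e(E)=e(E')e(E'')$ for an exact sequence $0\to E'\to E\to E''\to0$ of
  vector bundles.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $x$ be a non-zero section of $\sO_{\IP^1}(1)$ vanishing at $0$.
Given a cycle $Y\to X$, apply relation (i) to
$Z(s\otimes x)\subset Y\times\IP^1$.

(b) Let $j\colon Z(0_{E''})\to X$ be the inclusion. As
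$E'=E\times_{E''}X$, we have $Z(0_{E''})\simeq X\times_EE'$. The projection
to $E'$ is a section of $j^*E'$ with zero locus $X\times_EX=Z(0_E)$. The
argument for (a) applies to this section too, and gives
$e(E)=j_*e(j^*E')j^*=e(E')e(E'')$.
\end{proof}

\begin{prop}
\label{prop:theta}
The restriction of $d\Omega_*$ to schemes is of geometric type.
\end{prop}
\begin{proof}
The functoriality and commutation rules hold already in $\sZ_*$.
Additivity passes to the quotient, since the decomposition for a disjoint
union is given by push-forwards and pull-backs. Lemma \ref{lem:euler}(a)
gives (Sect).

Let $X$ be smooth and connected of dimension $n$. Let $A$ be the
commutative ring of operators on $d\Omega_*(X)$ generated by $\IL$ and all
$c_1(L)$, taken modulo the annihilator of $1_X$. Let
$\mathfrak a\subset A$ be the ideal generated by the $c_1(L)$ with $L$
globally generated. General sections of $n+1$ such bundles have no common
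zero, so $\mathfrak a^{n+1}=0$ by Lemma \ref{lem:euler}(a).

For arbitrary line bundles $L,M$ put $u=c_1(L)$ and $v=c_1(M)$. On the total
space $T$ of $L\oplus M$, the product of the tautological sections of $L$
and $M$ cuts out a strict normal crossing divisor whose two components meet
in $X$. Push its relation (SNC) forward to $T$, rewrite each term by Lemma
\ref{lem:euler}(a), and pull back along the zero section $X\to T$. This
gives
\begin{equation}
\label{eq:fgl}
  c_1(L\otimes M)=u+v+uv\,G(u,v)\quad\text{in }A,
\end{equation}
where $G$ is the part of degree $\le n$ of $(F(u,v)-u-v)/uv$.

Given $L$, choose $M$ such that $M$ and $L\otimes M$ are globally generated.
Then $u(1+vG)\in\mathfrak a$ and $v$ is nilpotent, so $u\in\mathfrak a$.
This proves (Dim). With (Dim) known, \eqref{eq:fgl} is (FGL).
\end{proof}

By ($\Omega$1) we obtain an $\IL$-linear map
$\vartheta\colon\Omega_*\to d\Omega_*$ on schemes, compatible with proper
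push-forwards, first Chern classes and external products. For a derived
scheme $X$ we compose the map for $t_0X$ with $\iota_{X*}$. In all cases
$\vartheta[V\to X]=[V\to X]$ for $V$ smooth, so this is the map called
$\vartheta_{d\Omega}$ in \cite{ls}.

\section{Virtual classes in algebraic bordism}
\label{sect:vir}

In this section we construct a left inverse of $\vartheta$. We first find
equations for quasi-smooth morphisms, and then show that the class defined
by a system of equations does not depend on the system.

\subsection{Global equations}

Let $T\to W$ be a quasi-smooth closed embedding of affine derived schemes,
and let $I_T$ be the fibre of $\sO(W)\to\sO(T)$. An element of $\pi_0I_T$ is
represented by a function on $W$ together with a null-homotopy of its
restriction to $T$. The conormal module $N^\vee=L_{T/W}[-1]$ is a vector
bundle, and the Hurewicz map \cite[\S7.4.3]{ha} is a natural isomorphism
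\begin{equation}
\label{eq:hur}
  \pi_0I_T\otimes_{\pi_0\sO(W)}\pi_0\sO(T)\cong\pi_0N^\vee .
\end{equation}
If $T=Z(s)$ for a section $s$ of $E$, the Koszul complex provides a
surjection $\pi_0E^\vee\to\pi_0I_T$. It lifts
$s\colon\pi_0E^\vee\to\pi_0\sO(W)$ and induces the identification
$N\simeq E|_T$.

\begin{lem}
\label{lem:cut}
If $N$ is trivial, then $T\simeq Z(f)$ over $W$ for a map
$f\colon W'\to\IA^m$ on an affine open neighbourhood $W'$ of $T$.
\end{lem}
\begin{proof}
Lift a basis of $\pi_0N^\vee$ to $\pi_0I_T$. This gives $f\colon W\to\IA^m$
and a closed embedding $T\to Z(f)$ that is an isomorphism on conormal
bundles. Its cotangent complex vanishes, so it is \'etale, and hence open.
Now invert a function on $W$ that is $1$ on $t_0T$ and $0$ on the rest of
$t_0Z(f)$.
\end{proof}

\begin{prop}
\label{prop:equations}
Every quasi-smooth morphism $g\colon T\to X$ fits into a commutative square
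\[
\xymatrix{
  Z(f)\ar@{^{(}->}[r]^{i}\ar[d]_{p} & W\ar[d]^{\phi}\\
  T\ar[r]_{g} & X
}
\]
in which $W$ is affine, $f$ is a map $W\to\IA^m$, the morphism $\phi$ is
smooth, and $p$ is an affine tower.
\end{prop}
\begin{proof}
Every quasi-projective scheme carries a torsor under a vector bundle with
affine total space \cite[Lemme 1.5]{jouanolou}. By restriction from an
ambient scheme, so does every object of $\dQPr$. Choose such a torsor
$X_1\to X$, and then such a torsor $T_1\to T\times_XX_1$. Embed $T_1$ over
$X_1$ as a closed derived subscheme of $X_1\times\IA^n$. This embedding is
quasi-smooth. Let $N$ be its normal bundle, and choose a vector bundle $K$
with $N\oplus K\simeq\sO^m$.

The total space $T_2$ of $N$ is an affine tower over $T$, and
\[
  T_2\subset T_1\times\IA^m\subset X_1\times\IA^{n+m}.
\]
The normal bundles of these two embeddings are the pull-backs of $K$ and
$N$. Since $T_2$ is affine, the normal bundle of the composite is their
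direct sum, which is trivial. Lemma \ref{lem:cut} finishes the proof.
\end{proof}

\subsection{Virtual classes}

\begin{lem}
\label{lem:compare}
Let $s$ be a section of a vector bundle $E$ on a smooth scheme $U$, and let
$f\colon W\to\IA^m$ be a map on a smooth affine scheme. Suppose that
\[
\xymatrix{
  Z(f)\ar@{^{(}->}[r]\ar[d]_{q} & W\ar[d]^{\phi}\\
  Z(s)\ar@{^{(}->}[r] & U
}
\]
commutes, with $q$ and $\phi$ smooth. Then $f^!1_W=q^*s^!1_U$.
\end{lem}
\begin{proof}
Put $E'=\phi^*E$ and $s'=\phi^*s$. The square factors $q$ as
\[
  Z(f)\overset{j}{\longrightarrow}Z(s')
  \overset{\psi}{\longrightarrow}Z(s),
\]
where $\psi$ is the base change of $\phi$. The map $j$ is a closed embedding
between smooth derived $Z(s)$-schemes, so it is quasi-smooth.

Since $E'^\vee$ is a projective module, the composite
$E'^\vee\to\pi_0I_{Z(s')}\to\pi_0I_{Z(f)}$ lifts through the surjection
$\sO_W^m\to\pi_0I_{Z(f)}$. The transpose $a\colon\sO_W^m\to E'$ of a lift
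satisfies $a(f)=s'$. By \eqref{eq:hur}, the restriction of $a$ to $t_0Z(f)$
is the natural map of normal bundles $N_{Z(f)/W}\to j^*N_{Z(s')/W}$. This
map is surjective because $j$ is quasi-smooth. We may therefore shrink $W$
to an affine neighbourhood of $Z(f)$ on which $a$ is surjective; by (G1)
this does not change $f^!1_W$. Splitting $a$, we get
\[
  \sO_W^m\cong E'\oplus K,\qquad f=(s',h).
\]

The truncation $t_0j$ is a closed embedding between smooth
$t_0Z(s)$-schemes, hence a regular embedding. Its codimension is the
difference of the relative dimensions of $\psi$ and $q$, which is
$m-\rk E=\rk K$. It is cut out by $h$. Thus (G2), (G1) and (G3) give
\[
  f^!1_W=h^!s'^!1_W=h^!\psi^*s^!1_U=(t_0j)^*\psi^*s^!1_U=q^*s^!1_U .
  \qedhere
\]
\end{proof}

Let $Y$ be quasi-smooth over $k$. A \emph{chart} of $Y$ is a smooth morphism
$p\colon Z(s)\to Y$, where $s$ is a section of a vector bundle on a smooth
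scheme $U$. It is \emph{good} if $U$ is affine, the bundle is trivial, and
$p$ is an affine tower. Proposition \ref{prop:equations} for $Y\to\Spec k$
says that good charts exist.

\begin{prop}
\label{prop:vir}
There is a unique class $[Y]^{\vir}\in\Omega_*(Y)$ such that
$p^*[Y]^{\vir}=s^!1_U$ for every chart. Moreover:
\begin{enumerate}[(a)]
\item $[Y']^{\vir}=g^*[Y]^{\vir}$ for every smooth $g\colon Y'\to Y$;
\item $[Z(h)]^{\vir}=h^![Y]^{\vir}$ for every $h\colon Y\to\IA^n$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a good chart $p_0\colon Z(f_0)\to Y$ with $Z(f_0)\subset U_0$. By
($\Omega$3) there is exactly one class $[Y]^{\vir}$ with
$p_0^*[Y]^{\vir}=f_0^!1_{U_0}$. Given another chart $p\colon Z(s)\to Y$,
apply Proposition \ref{prop:equations} to the quasi-smooth morphism
\[
  Z(f_0)\times_YZ(s)\longrightarrow U_0\times U .
\]
We get $Z(f)\subset W$ and smooth maps $q_0\colon Z(f)\to Z(f_0)$ and
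$q\colon Z(f)\to Z(s)$ with $p_0q_0\simeq pq$. Lemma \ref{lem:compare}
applies to both, so
\[
  q^*p^*[Y]^{\vir}=q_0^*f_0^!1_{U_0}=f^!1_W=q^*s^!1_U .
\]
Since $p_0$ is an affine tower, so is $q$. Hence
$p^*[Y]^{\vir}=s^!1_U$.

Part (a) holds because a chart of $Y'$ is also a chart of $Y$.

For (b), the map $\sO(U_0)\to\pi_0\sO(Z(f_0))$ is onto, so $hp_0$ extends up
to homotopy to $\tilde h\colon U_0\to\IA^n$. The base change of $p_0$ to
$Z(h)$ is then a good chart $p_1\colon Z(f_0,\tilde h)\to Z(h)$. By (G2) and
(G1),
\[
  p_1^*[Z(h)]^{\vir}=\tilde h^!f_0^!1_{U_0}
  =\tilde h^!p_0^*[Y]^{\vir}=p_1^*h^![Y]^{\vir},
\]
and $p_1^*$ is injective.
\end{proof}

Taking the identity as a chart, we see that $[Z(s)]^{\vir}=s^!1_U$. In
particular $[V]^{\vir}=1_V$ for smooth $V$.

\subsection{A left inverse}

Define an $\IL$-linear map
\[
  \rho\colon\sZ_*(X)\longrightarrow\Omega_*(X),\qquad
  \rho[\gamma\colon Y\to X]=\gamma_*[Y]^{\vir}.
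\]

\begin{thm}
\label{thm:inj}
The map $\rho$ factors through $d\Omega_*(X)$, and $\rho\vartheta=\id$.
\end{thm}
\begin{proof}
By construction $\rho$ commutes with proper push-forward. By Proposition
\ref{prop:vir}(a) it commutes with smooth pull-back. By Proposition
\ref{prop:vir}(b) and (G1), it turns pull-back to the zero locus of a map
$f$ to affine space into $f^!$. For a quasi-smooth $g\colon T\to X$ and a
square as in Proposition \ref{prop:equations}, it follows that
\begin{equation}
\label{eq:pull}
  p^*\rho(g^*\alpha)=\rho(i^*\phi^*\alpha)=f^!\phi^*\rho(\alpha)
  \qquad\text{for all }\alpha\in\sZ_*(X).
\end{equation}
As $p^*$ is injective, the kernel of $\rho$ is stable under quasi-smooth
pull-back. It remains to check the three relations of Definition
\ref{defn:dOm}.

For (i), identify $\IP^1\setminus\{1\}$ with $\IA^1=\Spec k[t]$. By
($\Omega$3), the restriction of $\rho[Y\to X\times\IP^1]$ to $X\times\IA^1$
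is $\pr^*\beta$ for some $\beta\in\Omega_*(X)$. Each of the two fibres is
the zero locus of a function $t-c$. Its image under $\rho$ is therefore
$(t-c)^!\pr^*\beta$, which equals $\beta$ by (G3).

For line bundles $L_1,\dots,L_r$ on a smooth $V$, the cycle
$c_1(L_1)\cdots c_1(L_r)1_V$ is the zero locus of the zero section of
$\bigoplus L_j$. By (G2) and (G4), $\rho$ sends it to the class of the same
name in $\Omega_*(V)$. For an effective Cartier divisor $D=Z(s)$ on $V$,
(G3) gives $\rho(1_D)=s^!1_V=1_D$. So $\rho$ takes (ii) and (iii) to the
identities (FGL) and (SNC) of $\Omega_*$.

Finally, $\rho\vartheta$ fixes the generators $[V\to X]$ of $\Omega_*(X)$.
\end{proof}

\section{Spivak's theorem}
\label{sect:spivak}

We call an element of $d\Omega_*(X)$ \emph{classical} if it lies in the
image of $\vartheta$. Classical elements form $\IL$-submodules stable under
proper push-forward. Our task is thus to show that $1_Y$ is classical for
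every quasi-smooth $Y$. We will write it in terms of Euler operators, so we
treat these first.

\subsection{Euler operators}

\begin{lem}
\label{lem:classical}
For a vector bundle $E$ on a scheme $D$, the operator $e(E)$ preserves
classical elements.
\end{lem}
\begin{proof}
We may assume that $E$ has constant rank, and we induct on the rank. Rank
zero is trivial. Otherwise let $q\colon\IP(E)\to D$ be the bundle of lines
in $E$, with tautological line bundle $L\subset q^*E$.

The map $q_*\colon\Omega_*(\IP(E))\to\Omega_*(D)$ is onto. Indeed, it is
onto over a non-empty open set on which $q$ has a section, and by Noetherian
induction it is onto over the closed complement. The claim then follows
from ($\Omega$2).

Given $\alpha\in\Omega_*(D)$, write $\alpha=q_*\beta$. By Lemma
\ref{lem:euler}(b),
\[
  e(E)\,\vartheta(\alpha)
  =q_*\bigl(c_1(L)\,e(q^*E/L)\,\vartheta(\beta)\bigr).
\]
This is classical by induction, since $\vartheta$ commutes with $c_1(L)$ and
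$q_*$.
\end{proof}

\subsection{The Postnikov bordism}

For a cdga $A$, let $\tau_{\ge n}A\subset A$ be the subcomplex consisting of
all elements in degrees $>n$ and the cycles in degree $n$. It equals $A$ for
$n\le0$. We have $\tau_{\ge m}A\cdot\tau_{\ge n}A\subset\tau_{\ge m+n}A$, so
\[
  R(A)=\bigoplus_{n\in\IZ}(\tau_{\ge n}A)\,t^{-n}\ \subset\ A[t,t^{-1}]
\]
is a cdga containing $A[t]$, with $t$ in degree zero. Directly from the
formula,
\begin{equation}
\label{eq:generic}
  R(A)[t^{-1}]=A[t,t^{-1}],\qquad H_0R(A)=(H_0A)[t].
\end{equation}
Multiplication by $t$ is injective, so the derived fibre at $t=0$ is
$R(A)/t$. Give $H_*A$ the zero differential. There is a natural
quasi-isomorphism of cdgas
\begin{equation}
\label{eq:special}
  R(A)/t=\bigoplus_{n\ge0}\tau_{\ge n}A/\tau_{\ge n+1}A
  \overset{\sim}{\longrightarrow}H_*A ,
\end{equation}
which sends $at^{-n}$ to the class of $a$ if $\deg a=n$ and to zero if
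$\deg a>n$. The resulting map $A\to H_*A$ is the projection onto $H_0A$.

The functor $R$ preserves quasi-isomorphisms and commutes with inverting
elements of $A_0$. Hence $R$, together with \eqref{eq:generic} and
\eqref{eq:special}, can be applied to the structure sheaf of a derived
scheme.

\begin{prop}
\label{prop:excess}
Let $Y$ be quasi-smooth over $k$, and suppose that $D=t_0Y$ is lci over $k$.
Then $Q=(\pi_1\sO_Y)^\vee$ is a vector bundle on $D$, and
\[
  1_Y=\iota_{Y*}\bigl(e(Q)1_D\bigr)\quad\text{in }d\Omega_*(Y).
\]
\end{prop}
\begin{proof}
By Lemma \ref{lem:cut}, near any of its points $Y$ is the zero locus of
functions $f_1,\dots,f_r$ on a smooth scheme. Order them so that
$f_1,\dots,f_c$ minimally generate the ideal of $D$ at that point. Since $D$
is lci, these form a regular sequence. The other $f_j$ are combinations of
them, so near the point a change of basis of the trivial bundle makes them
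zero. The Koszul complex then shows that locally
\begin{equation}
\label{eq:local}
  \sO_Y\simeq\sO_D\otimes_k\Lambda(\epsilon_1,\dots,\epsilon_{r-c}),
  \qquad\deg\epsilon_j=1,\quad d\epsilon_j=0 .
\end{equation}
In particular $\pi_1\sO_Y$ is locally free, and the globally defined
multiplication map $\Sym_{\sO_D}(Q^\vee[1])\to\pi_*\sO_Y$ is an isomorphism.

By \eqref{eq:generic}, the morphism $\Spec R(\sO_Y)\to Y\times\IA^1$ is an
equivalence away from $t=0$ and an isomorphism on truncations. Gluing in
$Y\times(\IP^1\setminus\{0\})$, we obtain a closed embedding
$\mathcal Y\to Y\times\IP^1$. Where \eqref{eq:local} holds, we have
\[
  R(\sO_Y)\simeq\sO_D[t]\otimes_k
  \Lambda(\epsilon_1t^{-1},\dots,\epsilon_{r-c}t^{-1}).
\]
This is the Koszul algebra of $r-c$ zero functions on the lci scheme
$D\times\IA^1$. So $\mathcal Y$ is quasi-smooth, and it is a cycle on
$Y\times\IP^1$.

Its fibre over $\infty$ is $Y$. By \eqref{eq:special}, its fibre over $0$ is
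\[
  \Spec\Sym_{\sO_D}(Q^\vee[1])=Z(0_Q),
\]
mapping to $Y$ through $D$. The assertion is relation (i) for $\mathcal Y$.
\end{proof}

\subsection{The comparison theorem}

\begin{thm}[Algebraic Spivak theorem]
\label{thm:main}
The map $\vartheta\colon\Omega_*(X)\to d\Omega_*(X)$ is bijective for every
$X\in\dQPr$. Its inverse is $\rho$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:inj}, it suffices to show that $1_Y$ is classical for
each quasi-smooth $Y$. Choose a closed embedding $i\colon Y\to P$ with
nowhere dense image in a smooth connected scheme. It is quasi-smooth.

Hironaka's principalization theorem \cite[Theorem 3.21]{kollar} provides a
smooth $V_0$ and a projective morphism $V_0\to P$ that is an isomorphism
over $P\setminus Y$, such that the scheme-theoretic preimage of $t_0Y$ is a
strict normal crossing divisor. By ($\Omega$2), the difference
$1_P-[V_0\to P]$ comes from $\Omega_*(t_0Y)$. Hence there is a finite sum
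\[
  1_P=\sum_{j\ge0}a_j[V_j\to P]\quad\text{in }\Omega_*(P),\qquad a_j\in\IZ,
\]
in which each $V_j$ is smooth and $V_j\to P$ factors through $t_0Y$ for
$j>0$. Put $Y_j=Y\times_PV_j$. Applying $i^*\vartheta$ gives
\[
  1_Y=\sum_{j\ge0}a_j[Y_j\to Y]\quad\text{in }d\Omega_*(Y).
\]

The truncation $D_j=t_0Y_j$ is the scheme-theoretic preimage of $t_0Y$ in
$V_j$. For $j>0$ it is the smooth scheme $V_j$. For $j=0$ it is a strict
normal crossing divisor. In both cases $D_j$ is lci and $1_{D_j}$ is
classical; for $j=0$ this is because the right hand side of (SNC) is
classical. By Proposition \ref{prop:excess} and Lemma \ref{lem:classical},
each $1_{Y_j}$ is classical. Therefore so is $1_Y$.
\end{proof}

\section{Pull-backs and derived algebraic cobordism}
\label{sect:cob}

Theorem \ref{thm:main} transports the quasi-smooth pull-backs of $d\Omega_*$
to $\Omega_*$. Their functoriality and base change formula need no further
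proof, since they hold for cycles. We close by making these pull-backs
explicit.

\begin{cor}
\label{cor:pull}
Let $g\colon T\to X$ be quasi-smooth. For any square as in Proposition
\ref{prop:equations},
\[
  \vartheta^{-1}g^*\vartheta=(p^*)^{-1}f^!\phi^*\colon
  \Omega_*(X)\longrightarrow\Omega_*(T).
\]
If $T$ and $X$ are schemes, this is the lci pull-back of Levine and Morel.
\end{cor}
\begin{proof}
The formula is \eqref{eq:pull}. If $T$ and $X$ are schemes, so are $Z(f)$
and $W$, and $f$ is then a regular sequence along its zero locus. By (G3),
$f^!\phi^*=(\phi i)^*=p^*g^*$ on $\Omega_*(X)$.
\end{proof}

For a smooth scheme $X$ of pure dimension $d$, put
$\Omega^n(X)=\Omega_{d-n}(X)$ and $d\Omega^n(X)=d\Omega_{d-n}(X)$. In both
theories the intersection product is the external product followed by
pull-back along the diagonal.

\begin{cor}
For smooth $X$, the map $\vartheta\colon\Omega^*(X)\to d\Omega^*(X)$ is an
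isomorphism of graded rings.
\end{cor}
\begin{proof}
It is bijective by Theorem \ref{thm:main}. It respects external products by
construction, and pull-back along the diagonal by Corollary \ref{cor:pull}.
\end{proof}

\end{document}
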